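\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\CM}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\proofidea}{\noindent\emph{Proof idea.}\ }

\title{The Spatial Confounding Frontier Without Stationarity:\\ Absorption, Precision, and the Limits of Adaptation}
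\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When can a covariate effect be estimated from one realization of a confounded spatial process? The answer is known for Gaussian fields that share an eigenbasis and, up to a boundary case, for common stationary Gaussian fields. We give a necessary and sufficient condition for a stochastically continuous covariate of arbitrary law on any separable metric space. The confounder may be nonlinear and is restricted only by a bound on its second moments. The effect is consistently estimable if and only if there is no event of positive probability on which the covariate is the sum of an admissible confounder and a Cameron--Martin function. Under a small-ball condition on the covariate, one trace equation gives the minimax error on every finite design, up to constants. For stationary fields we obtain an integral test, which shows that the effect is estimable on the Mat\'ern boundary left open by Datta and Stein. Finally, we construct an estimator that uses no covariance information and reaches the frontier when the residual spectrum varies moderately between neighbouring frequencies. In the eigenbasis model it tolerates arbitrarily heavy tails, and its bound on neighbouring variances cannot be relaxed by any diverging factor.
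\end{abstract}

\noindent\textbf{Keywords:} spatial confounding; infill asymptotics; Cameron--Martin space; minimax estimation; adaptive estimation; Mat\'ern fields.

\section{Introduction}

Many spatial studies regress a response $Y=\beta X+U$ on a covariate $X$ while the field $U$ is unobserved and dependent on $X$. Usually there is one realization on a bounded region, so further sampling reveals only finer detail. That detail may or may not determine $\beta$.

Two recent results describe when it does. For stationary Gaussian fields in $\R^d$ whose cross-covariance is smoother than the covariance of $X$, \citet{DS} showed that the threshold is a smoothness gap $\nu_X-\nu_U$ of $d/2$. \citet[Theorem~1]{Huang} found an exact criterion, the Cameron--Martin frontier, for jointly Gaussian fields that are diagonal in one known basis. In that basis
\begin{equation}\label{eq:spectral}
y_j=(\beta+\alpha_j)x_j+v_j,\qquad x_j\sim N(0,f_j),\qquad v_j\sim N(0,g_j),
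\end{equation}
with all $x_j$ and $v_j$ independent. If $\alpha_j\to0$ and $g$ is known up to a bounded factor, then $\beta$ is consistently estimable exactly when $\sum_jf_j/g_j=\infty$.

\paragraph{What is at stake.} A shared eigenbasis is a strong assumption. It is not available in general even for stationary fields restricted to a bounded region. Three questions remain.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item \emph{Structure.} What is the criterion without stationarity, a Gaussian covariate, or linear and vanishing confounding?
\item \emph{Precision.} How well can $\beta$ be estimated from a given set of noisy point observations?
\item \emph{Knowledge.} Can the frontier be reached when the residual covariance is unknown?
\end{enumerate}

\paragraph{Contributions.}
\begin{enumerate}[itemsep=2pt]
\item \textbf{The general frontier} (Theorem~\ref{thm:main}). For a covariate of any law and any continuous second-moment envelope on the confounder, we characterize consistent estimability. It is equivalent to pairwise singularity of the laws, and it is the same for all dense designs. Without an envelope, pairwise singularity is not sufficient (Proposition~\ref{prop:counter}).
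\item \textbf{Minimax precision on every design} (Theorem~\ref{thm:minimax}). An explicit estimator attains the optimal error up to constants. Under vanishing confounding, ordinary generalized least squares (GLS) reaches the frontier, with or without a nugget (Corollary~\ref{cor:vanishing}).
\item \textbf{The stationary boundary} (Corollary~\ref{cor:stationary}). For Mat\'ern fields in $\R^d$ with vanishing confounding, the exact condition is $\nu_X\le\nu_U+d/2$, for every dimension and smoothness.
\item \textbf{Adaptation and its limit} (Theorems~\ref{thm:adaptive} and~\ref{thm:sharp}). One estimator reaches the frontier without knowing any covariance or smoothness, under a local regularity condition on the residual spectrum. In model \eqref{eq:spectral} this condition is sharp.
\end{enumerate}

\begin{table}[t]
\centering\small
\caption{The results at a glance.}
\begin{tabularx}{\textwidth}{lXX}
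\toprule
 & \citet[Theorem~1]{Huang} & This paper\\
\midrule
Covariate & Gaussian, diagonal in a known basis & any law (Theorem~\ref{thm:main})\\
Confounding & linear and diagonal; vanishing, for the estimator & nonlinear; any envelope (Theorem~\ref{thm:main}) or vanishing (Corollary~\ref{cor:vanishing})\\
Data & exact basis coefficients & any dense design, with errors\\
Residual covariance & known up to a bounded factor & known up to a bounded factor (Theorem~\ref{thm:main}), or unknown and locally regular (Theorems~\ref{thm:adaptive} and~\ref{thm:sharp})\\
\bottomrule
\end{tabularx}
\end{table}

\section{The literature: theory and tools}

\subsection{Identification theory}

For a fixed regressor and no confounding, the Cameron--Martin criterion goes back to \citet{Grenander}. \citet{Driscoll} and \citet{LB} gave trace criteria for a random function to lie in a reproducing kernel Hilbert space. \citet{Guan} formulated the assumption that confounding disappears at high frequencies, and \citet{Gilbert} proved consistency of GLS when the covariate has a non-spatial component. \citet{BW} analysed GLS through the Cameron--Martin space, mainly for fixed covariates.

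\citet{DS} settled the boundary $\nu_X=\nu_U+d/2$ for $d=1$ and integer $\nu_X$, and left the other cases as a conjecture. \citet{Huang} proved singularity there when the confounding lies in the Cameron--Martin space, and lists consistency as open. That paper extends its frontier to point samples through a sieve, still within the diagonal model. It also leaves open nonlinear confounding that is not Cameron--Martin negligible, GLS with a nugget, and estimators that reach the frontier under heavy tails.

The closest positive result is \citet[Proposition~1]{Engh}. For regional averages, and conditionally on the covariate, it shows that GLS is consistent if the working covariance dominates the true one, the information diverges, and the whitened confounding is negligible relative to it. Our upper bounds in Theorems~\ref{thm:main} and~\ref{thm:minimax} use the same bias--variance step. Engh's conditions are sufficient ones and concern a supplied weighting. We determine when any successful procedure exists.

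\subsection{Where this paper stands}

To our knowledge the characterization in Theorem~\ref{thm:main}, the minimax formula and the adaptation results are new. Several tools are borrowed. The separation argument for convex sets of non-negative random variables is due to \citet{Yan}; see also \citet{BS}. Lemma~\ref{lem:split} is the factorization lemma of \citet{Douglas}. Our trace equation plays the role of the modulus of continuity of \citet{Donoho}, and the small-ball counting follows \citet{Mendelson}. The adaptive estimator combines the block weighting of \citet{NS}, the spectral regression of \citet{Hannan} and the multiple tapers of \citet{Thomson}. \citet{Pillai} used localized Fourier coefficients at a different Mat\'ern boundary. The scale mixture in Theorem~\ref{thm:sharp}(ii) follows lower bounds for a common mean with unknown variances \citep{CDKL,LY}.

\section{Framework}

\subsection{Fields, contrasts and energy}

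Let $M$ be a separable metric space. A \emph{field} is a family of real random variables indexed by $M$. Identities between fields hold almost surely at each site, and laws are taken on the product $\sigma$-field. A \emph{contrast} is a finite sum $\phi=\sum_ic_i\delta_{s_i}$. For a field or function $Z$ and a symmetric kernel $B$ we write
\[
Z(\phi)=\sum_ic_iZ(s_i),\qquad B(\phi)=\sum_{i,j}c_ic_jB(s_i,s_j),\qquad C_Z(s,t)=\E Z(s)Z(t).
\]
The relation $B\le B'$ means $B(\phi)\le B'(\phi)$ for all $\phi$. We write $B\lesssim B'$ if $B\le KB'$ for some constant $K$, and $B\asymp B'$ if this holds in both directions.

Fix a continuous positive semidefinite kernel $\Sigma$, the \emph{residual kernel}. Its reproducing kernel Hilbert space $\CM_\Sigma$ is the Cameron--Martin space. A finite family of contrasts is \emph{Bessel} if $\Sigma(\sum_ic_i\phi_i)\le\sum_ic_i^2$ for all $c$. The \emph{energy} of a symmetric kernel, which need not be positive, is
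\begin{equation}\label{eq:energy}
\cI(B)=\sup\Big\{\sum_iB(\phi_i):(\phi_i)\text{ is Bessel}\Big\}\in[0,\infty].
\end{equation}
It is monotone, subadditive and positively homogeneous in $B$. A finite energy remains finite if $\Sigma$ is replaced by $\Sigma'\gtrsim\Sigma$. Model \eqref{eq:spectral} is the case $M=\N$ and $\Sigma=\diag(g_j)$. There $\cI(\diag(b_j))=\sum_j(b_j)_+/g_j$, so $\cI(C_X)=\sum_jf_j/g_j$.

\subsection{Confounding}

The response is
\begin{equation}\label{eq:model}
Y=\beta X+A+V,\qquad V\text{ independent of }X.
\end{equation}
The law of $X$ is fixed, and $X$ is continuous in probability. The confounder $A$ may depend on $X$ in any way. Some restriction on $A$ is needed, since $A=cX$ is indistinguishable from a change in $\beta$. We express it through a second continuous positive semidefinite kernel $\Gamma$, the \emph{envelope}, and consider two models with $\beta\in\R$.
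\begin{itemize}[itemsep=1pt]
\item The \emph{wide model} allows all $A$ and $V$ with $C_A\lesssim\Gamma$ and $C_V\lesssim\Sigma$.
\item The \emph{narrow model} requires $V$ to be centred Gaussian with covariance $\Sigma$, and $A$ to be $\sigma(X)$-measurable with $C_A\le\Gamma$.
\end{itemize}
Estimators are constructed for the wide model, and impossibility is proved in the narrow one. Two further notions are used after the main theorem.

\begin{definition}
The confounder is \emph{vanishing} if it is square integrable and $\cI(C_A-\epsilon C_X)<\infty$ for every $\epsilon>0$. The covariate has the \emph{small-ball property} if $C_X$ is finite and continuous and
\[
\varpi(\eta)=\sup_\phi\Prob\big(X(\phi)^2<\eta^2C_X(\phi)\big)\longrightarrow0\qquad\text{as }\eta\downarrow0 .
\]
\end{definition}

In \eqref{eq:spectral}, vanishing means $\sum_j(\alpha_j^2-\epsilon)_+f_j/g_j<\infty$ for all $\epsilon>0$, which is implied by $\alpha_j\to0$. Centred Gaussian fields with continuous covariance have the small-ball property, with $\varpi(\eta)\le\eta$. The property is preserved under multiplication by an independent, positive, square-integrable scalar.

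\subsection{Observation schemes and consistency}

At stage $n$ we observe $X(s_i)$ and $Y(s_i)+\varepsilon_i$ at deterministic sites $s_1,\dots,s_n$, which may depend on $n$ and may repeat. The errors are centred, independent of each other and of the fields, and have variances at most $\sigma^2$. The design is \emph{dense} if the number of sites in each non-empty open set tends to infinity. If there are no errors and no working nugget is used, it is enough that this number is eventually positive. This includes observation of the first $n$ coefficients in \eqref{eq:spectral}.

Consistency means convergence in probability at every parameter value. The \emph{complete record} is the pair of fields $(X,Y)$.

\section{The frontier for arbitrary covariates}

\subsection{Main theorem}

\begin{definition}
The covariate is \emph{absorbed} if there are an event $\Omega_0$ of positive probability, a field $A_0$ with $C_{A_0}\lesssim\Gamma$ and a random element $H$ of $\CM_\Sigma$, all $\sigma(X)$-measurable, such that
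\[
X=A_0+H\quad\text{on }\Omega_0 .
\]
\end{definition}

\begin{theorem}[The general frontier]\label{thm:main}
The following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item The covariate is not absorbed.
\item There is a sequence of Bessel families $(\phi_{k,i})_i$ with $\sum_i\Gamma(\phi_{k,i})\le1$ and $\sum_iX(\phi_{k,i})^2\to\infty$ in probability.
\item On every dense design, $\beta$ is consistently estimable over the wide model. This holds even if $X$ is also observed with errors of the same kind.
\item In the narrow model, any two laws of the complete record with different $\beta$ are mutually singular.
\end{enumerate}
\end{theorem}

\proofidea The sums of squares allowed in (b) form a convex set. If they cannot be made large in probability, a separating hyperplane gives an event on which their expectations are bounded. Matrix duality converts this bound into the decomposition $X=A_0+H$. A change of $\beta$ can then be hidden, partly in the confounder and partly in a Cameron--Martin shift of $V$. If the sums can be made large, least squares on those contrasts is consistent. The complete proof is in Appendix~\ref{app:main}.

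The theorem assumes no moments of $X$ and no relation between the law of $X$ and the two kernels. With $\Gamma=0$, condition (a) says that $X$ lies outside $\CM_\Sigma$ almost surely. In general it merges two requirements that are usually stated separately, a rough covariate and weak fine-scale confounding.

\subsection{Pairwise singularity without an envelope}

For a general class of sequences $\alpha$, \citet[Theorem~1(iii)]{Huang} characterizes pairwise singularity but does not obtain an estimator. Theorem~\ref{thm:main} supplies one for envelope classes. For arbitrary classes, even linear ones, none need exist.

\begin{proposition}\label{prop:counter}
In model \eqref{eq:spectral} there are known summable spectra $f,g$ and a linear space $\mathcal A$ of sequences $\alpha$ with the following properties. Any two parameters in $\R\times\mathcal A$ with different $\beta$ have mutually singular laws, but $\beta$ is not consistently estimable over $\R\times\mathcal A$.
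\end{proposition}

\proofidea Require $\alpha$ to sum to zero over long blocks. Only the plain average of the ratios $y_j/x_j$ in a block is then free of confounding, and the smallest $|x_j|$ makes that average very noisy. See Appendix~\ref{app:counter}.

\section{Which estimators reach the frontier}

\subsection{Minimax precision on a finite design}

Let $X_n,Y_n\in\R^n$ be the observed vectors, and let $\Sigma_n,\Gamma_n,C_{X,n}$ be the kernel matrices at the sites. Choose a working nugget $\tau^2\ge0$ such that $W_n=\Sigma_n+\tau^2I$ is invertible. If $C_{X,n}\ne0$, define $\Delta_n>0$ by
\begin{equation}\label{eq:Delta}
\tr\Big(W_n^{-1/2}\big(\Delta_n^2C_{X,n}-\Gamma_n\big)W_n^{-1/2}\Big)_+=1,
\end{equation}
where $(\cdot)_+$ is the positive part of a symmetric matrix. As a function of $\Delta_n^2$, the left side is continuous, convex, zero at zero and unbounded, so the solution is unique. Let $P_n$ be the projection onto the eigenvectors with positive eigenvalues of the matrix in \eqref{eq:Delta}, and set
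\begin{equation}\label{eq:est}
\hat\beta_n=\frac{x^\top y}{|x|^2},\qquad x=P_nW_n^{-1/2}X_n,\qquad y=P_nW_n^{-1/2}Y_n ,
\end{equation}
with $0/0=0$.

\begin{theorem}[Minimax precision]\label{thm:minimax}
Let $X$ have the small-ball property.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item \textbf{Upper bound.} If $C_A\le\Gamma$, $C_V\le\Sigma$ and $\sigma\le\tau$, then for all $t,\eta>0$
\[
\Prob\big(|\hat\beta_n-\beta|>t\Delta_n\big)\le2\varpi(\eta)+4(t\eta)^{-2}.
\]
\item \textbf{Lower bound.} In the narrow model with $N(0,\tau^2)$ errors, every estimator $\tilde\beta$ satisfies $\Prob(|\tilde\beta-\beta|\ge\Delta_n/2)\ge1/4$ at some parameter value.
\item \textbf{Trace criterion.} The covariate is not absorbed if and only if
\begin{equation}\label{eq:criterion}
\cI(\Delta^2C_X-\Gamma)=\infty\qquad\text{for every }\Delta>0 .
\end{equation}
In that case $\Delta_n\to0$ on every dense design. Moreover, $\hat\beta_n$ is then consistent provided that $C_V\lesssim\Sigma$, that $\tau>0$ or $\sigma=0$, and that for each $\epsilon>0$ there is $K\ge0$ with $\cI(C_A-\epsilon C_X-K\Gamma)<\infty$.
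\end{enumerate}
\end{theorem}

\proofidea The retained contrasts are those on which $\Delta_nX$ is larger in mean square than any admissible confounder. Their total excess equals one noise variance. Least squares on them therefore has error of order $\Delta_n$. Conversely, all of $\Delta_nX$ except that excess can be passed off as confounding. See Appendix~\ref{app:minimax}.

For example, take $\Gamma=\diag(a_j^2f_j)$ in \eqref{eq:spectral}. Then \eqref{eq:criterion} says that $\sum_{j:|a_j|\le\epsilon}f_j/g_j=\infty$ for every $\epsilon>0$. If $a_j=j^{-r}$ and $f_j/g_j\asymp j^{p-1}$ with $r,p>0$, equation \eqref{eq:Delta} gives $\Delta_n^2\asymp n^{-2r}+n^{-p}$. This is the rate of \citet[Theorem~4]{Huang}.

When $\Gamma=0$, the range of $P_n$ contains $W_n^{-1/2}X_n$ almost surely. The estimator is then ordinary GLS, $X_n^\top W_n^{-1}Y_n/X_n^\top W_n^{-1}X_n$, and does not use $C_X$.

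\begin{corollary}[Vanishing confounding]\label{cor:vanishing}
Let $X$ have the small-ball property, and let $V$ be centred Gaussian with covariance $\Sigma$ and independent of $(X,A)$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $\cI(C_X)<\infty$, then for every $A$ the laws of the complete record for different $\beta$ are equivalent.
\item If $\cI(C_X)=\infty$, then GLS is consistent on every dense design and for every vanishing $A$. Any working kernel $\Sigma'\asymp\Sigma$ may be used, with any $\tau>0$, or with $\tau=0$ if there are no errors.
\end{enumerate}
\end{corollary}

In model \eqref{eq:spectral} this contains the estimability criterion of \citet[Theorem~1]{Huang}.

\subsection{Stationary fields and the Mat\'ern boundary}

On $\R^d$ write $\br\omega=(1+|\omega|^2)^{1/2}$ and $\hat\phi(\omega)=\int e^{-i\omega\cdot s}\phi(ds)$. A spectral density $g$, always even and integrable, defines the kernel $C_g(\phi)=\int|\hat\phi|^2g$. We call $g$ \emph{tempered} if it is positive and
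\[
g(\omega+\zeta)\le C\br\zeta^Ng(\omega)\qquad\text{for some }C,N\text{ and all }\omega,\zeta .
\]
This is the class of weights of \citet[Section~10.1]{Hormander}. It includes isotropic, anisotropic and separable Mat\'ern densities, and every density comparable to one of them.

\begin{corollary}[An integral test]\label{cor:stationary}
Let $(X,U)$ be centred, jointly stationary and Gaussian on $\R^d$, with spectral densities $f_X,f_U$ and cross-spectral density $\alpha f_X$. Suppose that $\alpha(\omega)\to0$ as $|\omega|\to\infty$ and that $f_U\ge c\br\omega^{-N}$ for some $c,N>0$. Let $X$ and $Y=\beta X+U$ be observed on a bounded infinite set $M$. With $\Sigma=C_U$ on $M$, put
\[
\Lambda_M(\omega)=\|\cos(\omega\cdot{})\|_{\CM_\Sigma}^2+\|\sin(\omega\cdot{})\|_{\CM_\Sigma}^2 .
\]
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item If $\int f_X\Lambda_M<\infty$, the laws of the complete record for different $\beta$ are equivalent.
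\item If $\int f_X\Lambda_M=\infty$, GLS as in Corollary~\ref{cor:vanishing}(ii) is consistent on every dense design.
\item If $M$ has an interior point and $f_U$ is tempered, then $\Lambda_M\asymp1/f_U$. The effect is then consistently estimable if and only if $\int f_X/f_U=\infty$.
\end{enumerate}
\end{corollary}

\proofidea The energy of a stationary kernel $C_f$ is $\int f\Lambda_M$. Bounded frequency bands have finite energy, so the confounding is vanishing. When the integral is finite, compactness and analyticity show that the part of $U$ independent of $X$ has covariance comparable to $C_U$. See Appendix~\ref{app:stationary}.

For Mat\'ern marginals, $f_X/f_U\asymp\br\omega^{-2(\nu_X-\nu_U)}$. The condition in (iii) is therefore
\[
\nu_X\le\nu_U+d/2 .
\]
This decides the boundary cases left open by \citet{DS}, and it needs no rate of decay for $\alpha$.

\section{Beyond known covariances}

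The estimators above use $\Sigma$. We now replace it by a crude scale estimate computed from six contrasts at a time. For $x,y\in\R^6$ with $x\ne0$, let $e=x/|x|$ and
\[
S(x,y)=\big(|x|^2+|y-(e^\top y)e|^2\big)^{1/2},\qquad
\Psi(x,y)=\frac{|x|}{S(x,y)}\arctan\frac{e^\top y}{S(x,y)} .
\]
Set $\Psi(0,y)=0$. Given blocks $(x_k,y_k)$, define $\check\beta$ by
\begin{equation}\label{eq:score}
\sum_k\Psi(x_k,y_k-\check\beta x_k)=0 .
\end{equation}
Since $S(x,y-bx)=S(x,y)$, the left side decreases strictly and continuously from a positive to a negative limit. The root is thus unique unless all $x_k$ vanish, in which case we put $\check\beta=0$.

\subsection{Point samples in Euclidean space}

Let $M\subset\R^d$ be bounded and open, and rescale so that $\overline M\subset(-\pi,\pi)^d$. Fix $\chi\in C^\infty(\R^d)$ that is positive on $M$ and zero elsewhere. Let $\ell_n$ be the largest integer $\ell$ such that every ball of radius $1/\ell$ centred in $M$ contains at least $\ell$ sites. On a dense design $\ell_n\to\infty$, because $M$ is totally bounded.

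Let $\bar X(s)$ and $\bar Y(s)$ be the averages of the observations at the $\ell_n$ sites nearest to $s$, with ties broken by index. Write $\cas_k(s)=\cos(k\cdot s)+\sin(k\cdot s)$. For $k\in\Z^d$ with $|k|\le\log\ell_n$, form the blocks
\begin{equation}\label{eq:blocks}
x_k=\Big(\int_M\chi^m\cas_k\bar X\,ds\Big)_{m=1}^6,\qquad y_k=\Big(\int_M\chi^m\cas_k\bar Y\,ds\Big)_{m=1}^6 .
\end{equation}

\begin{theorem}[One estimator for unknown covariances]\label{thm:adaptive}
Let $X$ have the small-ball property, with $C_X$ bounded, and let $A$ be vanishing. Let $V$ be centred Gaussian and independent of $(X,A)$, with covariance $\Sigma\asymp C_g$ on $M$. Here $g$ is tempered and $\int|\omega|^{2\vartheta}g<\infty$ for some $\vartheta>0$. Suppose that $\cI(C_X)=\infty$ for the restrictions of $X$ and $\Sigma$ to some compact subset of $M$. Then the estimator \eqref{eq:score}--\eqref{eq:blocks} is consistent on every dense design.
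\end{theorem}

\proofidea The residual of a block has five degrees of freedom. This does not estimate the variance consistently, but it gives the inverse moments needed to weight the block correctly up to a constant. The mean and variance of the score are then of the order of the information in the blocks, however slowly that diverges. See Appendices~\ref{app:block} and~\ref{app:adaptive}.

Neither field has to be stationary. If $C_X\asymp C_f$ for some spectral density $f$, then the energy on $M$ and on any closed ball in $M$ is of order $\int f/g$ (Appendix~\ref{app:stationary}). By Corollary~\ref{cor:vanishing}(i), $\check\beta$ is then consistent whenever any estimator is, including those that know all covariances. This covers the whole Mat\'ern range $\nu_X\le\nu_U+d/2$ with both indices unknown, when $\alpha\to0$ and the coherence is bounded away from one.

\subsection{Heavy tails and the limit of adaptation}

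\begin{theorem}[The adaptation threshold]\label{thm:sharp}
Observe the first $n$ modes of \eqref{eq:spectral}, now with $v_j=\sqrt{g_j}\,e_j$, where the $e_j$ are independent and identically distributed and independent of $(x_j)$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item \textbf{Possibility.} Apply \eqref{eq:score} to consecutive blocks of six modes. This estimator is consistent whenever $e_1$ has a bounded density, $\alpha_j\to0$, $g_{j+1}\asymp g_j$ and $\sum_jf_j/g_j=\infty$.
\item \textbf{Impossibility.} Let $f_j=j^{-3}$, $\alpha=0$ and $e_1\sim N(0,1)$, and let $1\le\rho_j\to\infty$. There is a summable $h$ with $h_{j+1}\asymp h_j$ such that no estimator is consistent for all $\beta\in\{0,1\}$ and all $g$ with
\[
h_j/\rho_j\le g_j\le h_j\qquad\text{and}\qquad\sum_jf_j/g_j=\infty .
\]
\end{enumerate}
\end{theorem}

\proofidea Part (i) follows from the argument for Theorem~\ref{thm:adaptive}, which needs no moments of the noise because the score is bounded. For (ii), lower the variance on a sparse random set of modes. These modes carry infinite energy, but the data do not reveal which they are. See Appendix~\ref{app:sharp}.

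Densities with finite Fisher information are bounded. For spectra with $g_{j+1}\asymp g_j$, which include the Whittle--Mat\'ern spectra, part (i) therefore answers the question on heavy tails in \citet{Huang}, Cauchy residuals included. Part (ii) shows that the bound on $g_{j+1}/g_j$ and its reciprocal cannot be replaced by any diverging bound. The same is true of the bounded factor up to which $g$ must be known in \citet[Theorem~1(ii)]{Huang}.

\section{Discussion}

Under a second-moment bound on the confounder, absorption is the only obstruction to consistent estimation. Stationarity helps to evaluate the criterion but is not needed for it to hold. Two natural strengthenings are false: pairwise singularity does not suffice for every confounding class, and no estimator reaches the frontier for every residual spectrum.

\paragraph{Limitations.} The envelope is an identifying assumption and must come from outside the data. For a general covariate, the estimator of Theorem~\ref{thm:main} depends on the law of $X$ and is not explicit. Our convergence statements are in probability, whereas \citet{Huang} obtains almost sure convergence in the diagonal model. Theorem~\ref{thm:adaptive} needs the roughness of $X$ to occur in the interior of the region. Its frequency cutoff is conservative, and we claim no rate for it.

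\appendix
\section{Complete proofs}

\subsection{Guide to the proofs}

Theorems~\ref{thm:main} and~\ref{thm:minimax} rest on Lemmas~\ref{lem:average}--\ref{lem:dual}. The Euclidean results also use Lemma~\ref{lem:fourier}. Both consistency results for $\check\beta$ follow from Lemma~\ref{lem:block}. Constants $c,C>0$ may change between occurrences and do not depend on the stage or the block.

If an estimator tends in probability to different constants under two laws, a subsequence does so almost surely under both. Hence \emph{a consistent estimator forces mutual singularity}. By bounded convergence, an estimator that is consistent at each value of a nuisance parameter remains consistent when that parameter is drawn from a prior.

\subsection{Classical results used without proof}

Write $d_H^2(P,Q)=1-\int\sqrt{dP\,dQ}$. Besides the Hahn--Banach and Tychonoff theorems we use the following.
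\begin{enumerate}[label=(C\arabic*),leftmargin=3em,itemsep=2pt]
\item \emph{Cameron--Martin theorem} \citep{Bogachev}. If $V$ is centred Gaussian with covariance $\Sigma$ and $h\in\CM_\Sigma$, then $V+h$ and $V$ have equivalent laws.
\item \emph{Kakutani's theorem} \citep{Kakutani}. If $P_j$ and $Q_j$ are equivalent for each $j$, their infinite products are equivalent when $\sum_jd_H^2(P_j,Q_j)<\infty$ and singular otherwise.
\item \emph{Information inequalities.} We have $d_H^2\le\mathrm{KL}$ and $\mathrm{TV}\le(\mathrm{KL}/2)^{1/2}$ \citep[Section~2.4]{Tsybakov}. An absolutely continuous density $p$ on $\R$ satisfies $d_H^2(p,p(\cdot-t))\le\frac{t^2}8\int(p')^2/p$; for a proof see \citet[Appendix~A]{Huang}.
\item \emph{Gaussian Poincar\'e inequality} \citep{Bogachev}. If $w$ is a Gaussian vector with covariance at most $LI$ and $F$ is smooth with bounded gradient, then $\Var F(w)\le L\,\E|\nabla F(w)|^2$.
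\item \emph{Paley--Wiener--Schwartz theorem} \citep[Section~7.3]{Hormander}. The Fourier transform of a compactly supported distribution is real-analytic.
\end{enumerate}

\subsection{Auxiliary lemmas}

For a positive semidefinite kernel $B$, let $\mathsf L_B$ be the Hilbert space obtained by completing the contrasts in the seminorm $B(\phi)^{1/2}$. The space $\mathsf L_\Sigma$ is separable, so Gram--Schmidt gives it a finite or countable orthonormal basis $(\psi_j)$ of contrasts. The functions $h_j(s)=\br{\delta_s,\psi_j}_{\mathsf L_\Sigma}$ form an orthonormal basis of $\CM_\Sigma$. A function $h$ belongs to $\CM_\Sigma$ exactly when $\phi\mapsto h(\phi)$ is bounded on $\mathsf L_\Sigma$, and the two norms agree.

For a positive definite matrix $W$ and a symmetric matrix $B$,
\begin{equation}\label{eq:variational}
\max\Big\{\sum_ib_i^\top Bb_i:(b_i^\top Wb_j)_{i,j}\le I\Big\}=\tr(W^{-1/2}BW^{-1/2})_+ .
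\end{equation}
Indeed, the constraint is equivalent to $\sum_iW^{1/2}b_ib_i^\top W^{1/2}\le I$. The maximum is attained when the $W^{1/2}b_i$ are the orthonormal eigenvectors of $W^{-1/2}BW^{-1/2}$ with positive eigenvalues.

If $t_i\ge0$ and the events $G_i$ satisfy $\Prob(G_i^c)\le p$, Markov's inequality gives
\begin{equation}\label{eq:count}
\Prob\Big(\sum_it_i\ind_{G_i}<\tfrac12\sum_it_i\Big)\le2p .
\end{equation}

\begin{lemma}[Local averages]\label{lem:average}
Fix finitely many contrasts $\phi_i$, a number $\eta>0$ and a dense design. For large $n$ there are $b_i^{(n)}\in\R^n$ with $\sum_i|b_i^{(n)}|^2\le\eta$ such that the contrasts $\phi_i^{(n)}=\sum_jb_{ij}^{(n)}\delta_{s_j}$ have two properties. First, $X(\phi_i^{(n)})\to X(\phi_i)$ in probability. Second, their Gram matrix under any continuous kernel converges to that of the $\phi_i$.
\end{lemma}
\begin{proof}
Replace each $\delta_s$ in $\phi_i$ by the average over the $\ell$ sites nearest to $s$. Then $|b_i^{(n)}|\le C\ell^{-1/2}$, so a large fixed $\ell$ gives the first claim. Each of these finitely many sites tends to $s$, and continuity gives the rest.
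\end{proof}

When $\sigma=\tau=0$ the bound on $b_i^{(n)}$ is never used, and we may take $\ell=1$.

\begin{lemma}[Splitting]\label{lem:split}
Let $p,r,z$ be linear maps from one vector space into Hilbert spaces $\mathsf H_1$, $\mathsf H_2$ and $L^2(\Prob)$, with $\|zu\|^2\le\|pu\|^2+\|ru\|^2$ for all $u$. Then $z=T_1p+T_2r$ for linear contractions $T_i$ from $\mathsf H_i$ into the closure of the range of $z$.
\end{lemma}
\begin{proof}
The map $(pu,ru)\mapsto zu$ is a well-defined contraction on a subspace of $\mathsf H_1\oplus\mathsf H_2$. Extend it by continuity, and by zero on the orthogonal complement. Take $T_1,T_2$ to be its restrictions to the two summands.
\end{proof}

\begin{lemma}[Duality]\label{lem:dual}
Let $Z$ be a square-integrable field with $\cI(C_Z-K\Gamma)<\infty$ for some $K\ge0$. Then $Z=A_0+H$, where $C_{A_0}\le K\Gamma$, $H$ is a random element of $\CM_\Sigma$, and both are $\sigma(Z)$-measurable.
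\end{lemma}
\begin{proof}
Put $B=C_Z-K\Gamma$ and $J=\cI(B)$. For a finite set $F\subseteq M$ and $m\ge1$, let $W=\Sigma_F+I/m$ and
\[
R_{F,m}=W^{1/2}(W^{-1/2}B_FW^{-1/2})_+W^{1/2},
\]
extended by zero outside $F\times F$. On $F$ we have $R_{F,m}\ge0$ and $R_{F,m}\ge B_F$. Since $W$-orthonormal families are Bessel, \eqref{eq:variational} gives $\tr(W^{-1}R_{F,m})\le J$. In particular $R_{F,m}(s,s)\le J(\Sigma(s,s)+1)$, so each entry is bounded uniformly in $F$ and $m$.

By Tychonoff's theorem, as $F$ and $m$ increase a subnet converges pointwise to a kernel $R$. It satisfies $R\ge0$ and $R\ge B$. A fixed Bessel family supported in $F$ has $W$-Gram matrix at most $(1+C/m)I$, with $C$ depending only on the family. Hence $\sum_iR_{F,m}(\phi_i)\le(1+C/m)J$, and in the limit $\cI(R)\le J$.

Now $C_Z\le K\Gamma+R$. Lemma~\ref{lem:split}, applied to the natural maps into $\mathsf L_{K\Gamma}$ and $\mathsf L_R$, gives $Z=A_0+Z'$ with $C_{A_0}\le K\Gamma$ and $C_{Z'}\le R$. As $\sum_j\E Z'(\psi_j)^2\le J$, the series $H=\sum_jZ'(\psi_j)h_j$ converges almost surely in $\CM_\Sigma$. One-element families in \eqref{eq:energy} show that $R\le J\Sigma$, so $Z'$ extends continuously to $\mathsf L_\Sigma$. Applying it to $\delta_s=\sum_jh_j(s)\psi_j$ gives $Z'(s)=H(s)$ almost surely.
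\end{proof}

Below we also use compactly supported smooth functions as contrasts, through $Z(\phi)=\int\phi Z\,ds$. Inequalities between bounded continuous kernels extend to them by Riemann sums.

\begin{lemma}[Tapered exponentials]\label{lem:fourier}
Let $g$ be tempered.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item For each $\psi\in C_c^\infty(\R^d)$ there is $C$ such that every contrast $\phi$ satisfies
\[
\sup_\omega g(\omega)|\widehat{\psi\phi}(\omega)|^2+\sum_{k\in\Z^d}g(k)|\widehat{\psi\phi}(k)|^2\le C\,C_g(\phi).
\]
\item Let $\chi_1,\dots,\chi_p\in C_c^\infty(\R^d)$ be real and linearly independent. Then $C_g(\chi_m\cas_k)\le Cg(k)$ for all $k\in\R^d$. The $C_g$-Gram matrix of the family $g(k)^{-1/2}\chi_m\cas_k$, with $k\in\Z^d$ and $m\le p$, is at most $CI$. Its diagonal block for each $k$ is at least $cI$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $N>d$ in the definition of a tempered density.

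(a) We have $\widehat{\psi\phi}=(2\pi)^{-d}\hat\psi*\hat\phi$, and $\hat\psi$ decays faster than any power. The Cauchy--Schwarz inequality and temperedness give
\[
g(\omega)|\widehat{\psi\phi}(\omega)|^2\le Cg(\omega)\int|\hat\psi(\omega-\zeta)||\hat\phi(\zeta)|^2d\zeta\le C\int\br{\omega-\zeta}^{-d-1}|\hat\phi(\zeta)|^2g(\zeta)\,d\zeta .
\]
Take the supremum over $\omega$, or sum over $\omega\in\Z^d$.

(b) The Fourier transform of $\chi_m\cas_k$ is $\frac{1-i}2\{\hat\chi_m(\omega-k)+i\hat\chi_m(\omega+k)\}$. Since $g$ is even and tempered, its modulus times $(g(\omega)/g(k))^{1/2}$ is at most $C\theta_k(\omega)$, where
\[
\theta_k(\omega)=\br{\omega-k}^{-d-1}+\br{\omega+k}^{-d-1}.
\]
This gives the first claim. The sum $\sum_{k\in\Z^d}\theta_k$ is bounded, so $(\sum_k|c_k|\theta_k)^2\le C\sum_kc_k^2\theta_k$. Integration gives the upper bound on the Gram matrix.

For $u\in\R^p$ put $\chi_u=\sum_mu_m\chi_m$. From $g(k+\zeta)\ge c\br\zeta^{-N}g(k)$ we get
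\[
\frac{C_g(\chi_u\cas_k)}{g(k)}\ge c\int|\hat\chi_u(\zeta)+i\hat\chi_u(\zeta+2k)|^2\br\zeta^{-N}d\zeta .
\]
For each $k$ the integral is a positive definite form in $u$, because $\chi_u\cas_k\not\equiv0$ when $u\ne0$. As $|k|\to\infty$ these forms converge to the positive definite form $\int|\hat\chi_u|^2\br\zeta^{-N}d\zeta$. They are therefore uniformly positive definite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\emph{Idea.} We prove (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a). The first implication combines separation with Lemma~\ref{lem:dual}.

\emph{Step 1 (a convex set).} Let $\mathcal C$ be the set of variables $\sum_iX(\phi_i)^2$ with $(\phi_i)$ Bessel and $\sum_i\Gamma(\phi_i)\le1$. Given two such families and $\lambda\in[0,1]$, multiply them by $\sqrt\lambda$ and $\sqrt{1-\lambda}$ and concatenate them. The result is Bessel, because $\sqrt\lambda|u|+\sqrt{1-\lambda}|u'|\le(|u|^2+|u'|^2)^{1/2}$. So $\mathcal C$ is convex, and so is
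\[
\mathcal D=\{u\in L^2(\sigma(X)):u\le Q\text{ for some }Q\in\mathcal C\}.
\]

\emph{Step 2 ((a)$\Rightarrow$(b)).} Suppose every constant $k\in\N$ lies in the closure of $\mathcal D$. Choose $u_k\le Q_k\in\mathcal C$ with $\|u_k-k\|_2\le1$. Then $\Prob(Q_k\le k/2)\le4/k^2$, and (b) holds.

If (b) fails, some constant therefore lies outside the closure. By the Hahn--Banach theorem there is a non-zero $\xi\in L^2(\sigma(X))$ with $\sup_{u\in\mathcal D}\E\xi u<\infty$. Since $\mathcal D$ contains every non-positive $u$, we have $\xi\ge0$. Taking $u=\min(Q,m)$ and letting $m\to\infty$ gives $\sup_{Q\in\mathcal C}\E\xi Q<\infty$. Choose $c>0$ such that $\Omega_0=\{\xi\ge c\}$ has positive probability. Then $K=\sup_{Q\in\mathcal C}\E\ind_{\Omega_0}Q$ is finite.

Let $Z=\ind_{\Omega_0}X$. Dividing an arbitrary Bessel family by $(1+\sum_i\Gamma(\phi_i))^{1/2}$ shows that
\[
\sum_i\E Z(\phi_i)^2\le K\Big(1+\sum_i\Gamma(\phi_i)\Big).
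\]
A small multiple of $\delta_s$ is a Bessel family, so $Z$ is square integrable, and $\cI(C_Z-K\Gamma)\le K$. By Lemma~\ref{lem:dual}, $X$ is absorbed.

\emph{Step 3 ((b)$\Rightarrow$(c)).} Apply Lemma~\ref{lem:average} with $\eta=1$ to the $k$th family. There is $n_k$ such that for $n\ge n_k$ the design contrasts have $\Sigma$-Gram matrix at most $2I$, have total $\Gamma$-value at most $2$, and satisfy
\[
\Prob\Big(\sum_iX(\phi_{k,i}^{(n)}-\phi_{k,i})^2>1\Big)\le1/k .
\]
Take $n_k$ strictly increasing, and use the $k$th family when $n_k\le n<n_{k+1}$.

Let $x$ and $y$ be the vectors of these contrasts computed from the data, errors included. The errors contribute vectors of mean square at most $\sigma^2$, so $|x|\to\infty$ in probability. We have $y=\beta x+v+a$, where $v$ holds the contrasts of $V$, and $a$ collects those of $A$ and the error terms. At each parameter of the wide model, $\E|a|^2\le C$ and $\E vv^\top\le CI$, and $v$ is independent of $x$. On $\{x\ne0\}$ the estimator $\hat\beta=x^\top y/|x|^2$ satisfies
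\begin{equation}\label{eq:basic}
|x|\,|\hat\beta-\beta|\le|a|+|v^\top x|/|x| .
\end{equation}
The right side has bounded second moment, so $\hat\beta\to\beta$ in probability.

\emph{Step 4 ((c)$\Rightarrow$(d)).} A dense design exists because $M$ is separable and sites may repeat. Without errors, its data are functions of the complete record. A consistent estimator forces singularity.

\emph{Step 5 ((d)$\Rightarrow$(a)).} Let $X=A_0+H$ on $\Omega_0$, and choose $\Delta>0$ with $\Delta^2C_{A_0}\le\Gamma$. The parameters $(\beta,A)=(0,\Delta A_0)$ and $(\Delta,0)$ belong to the narrow model. On $\Omega_0$ their responses are $\Delta A_0+V$ and $\Delta A_0+(V+\Delta H)$. Given $X$, these have equivalent laws by (C1). The two laws of the complete record are thus equivalent on the event $\Omega_0$, which has positive probability under both. They are not singular. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

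\emph{Idea.} A diffuse Gaussian prior on $\alpha$ leaves a summable amount of information.

\emph{Step 1 (pairwise singularity).} Partition $\N$ into consecutive blocks $B_k$ of sizes $m_k=2^k$, and put $g_j=m_kf_j$ on $B_k$. Let $\mathcal A$ consist of the sequences with $\sum_j\alpha_j^2f_j<\infty$ that sum to zero on each block. For two parameters whose effects differ by $\Delta\ne0$, the differences $\delta_j$ of $\beta+\alpha_j$ have mean $\Delta$ on each block. Hence $\sum_{j\in B_k}\delta_j^2f_j/g_j\ge\Delta^2$. The laws of the $j$th mode have $d_H^2=1-(1+\delta_j^2f_j/(4g_j))^{-1/2}$. These distances are not summable, so (C2) gives singularity.

\emph{Step 2 (a prior).} Draw the blocks of $\alpha$ independently from $N(0,\kappa_k\Pi_k)$, where $\Pi_k$ projects onto vectors with zero sum. Put $\xi_j=x_j/\sqrt{f_j}$. Given $(x_j)$, the ratios $(y_j/x_j)_{j\in B_k}$ have law $N(\beta\ind,\kappa_k\Pi_k+D_k)$ with $D_k=\diag(m_k/\xi_j^2)$. Twice the divergence between $\beta=0$ and $\beta=1$ on this block is the expectation of
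\[
\ind^\top(\kappa_k\Pi_k+D_k)^{-1}\ind=\max_u\{2u^\top\ind-u^\top(\kappa_k\Pi_k+D_k)u\}.
\]
This variable is integrable at $\kappa_k=0$. As $\kappa_k\to\infty$ it decreases to the maximum over constant vectors $u$, which is $m_k^2/\tr D_k\le m_k\min_{j\in B_k}\xi_j^2$.

\emph{Step 3 (conclusion).} Since $\Prob(|\xi_j|>t)\le e^{-ct}$, we have $\E\min_{j\in B_k}\xi_j^2\le C/m_k^2$. We can therefore choose $\kappa_k$, not depending on $f$, so that the divergence is at most $C2^{-k}$. Then choose $f$ with $\sum_k(m_k+\kappa_k)\sum_{j\in B_k}f_j<\infty$. Both spectra are summable, and the prior is carried by $\mathcal A$. By (C2) and (C3), the mixtures for $\beta=0$ and $\beta=1$ are equivalent. No consistent estimator exists. \qed

\subsection{Proof of Theorem~\ref{thm:minimax} and Corollary~\ref{cor:vanishing}}\label{app:minimax}

\emph{Idea.} The eigenvectors in \eqref{eq:Delta} give the upper bound, and the positive part of the same matrix gives the lower bound.

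\emph{Step 1 (the retained contrasts).} Let $W_n^{1/2}b_i$ be the orthonormal eigenvectors that span the range of $P_n$, and put $\phi_i=\sum_jb_{ij}\delta_{s_j}$. This family is Bessel. With $T=\sum_iC_X(\phi_i)$, equation \eqref{eq:Delta} reads
\begin{equation}\label{eq:balance}
\Delta_n^2T=1+\sum_i\Gamma(\phi_i).
\end{equation}
We have $|x|^2=\sum_iX(\phi_i)^2$. Apply \eqref{eq:count} with $t_i=C_X(\phi_i)$ and $G_i=\{X(\phi_i)^2\ge\eta^2t_i\}$ to get
\begin{equation}\label{eq:den}
\Prob(|x|^2<\eta^2T/2)\le2\varpi(\eta).
\end{equation}

\emph{Step 2 (part (i)).} Inequality \eqref{eq:basic} holds with $a_i=A(\phi_i)$ and $v_i=V(\phi_i)+b_i^\top\varepsilon$. Here $v$ is independent of $x$, $\E vv^\top\le I$ and $\E|a|^2\le\sum_i\Gamma(\phi_i)$. By \eqref{eq:balance}, the right side of \eqref{eq:basic} has second moment at most $2\Delta_n^2T$. Markov's inequality and \eqref{eq:den} give (i).

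\emph{Step 3 (part (ii)).} Let $R=W_n^{1/2}DW_n^{1/2}$, where $D$ is the positive part in \eqref{eq:Delta}. Then $\Delta_n^2C_{X,n}\le\Gamma_n+R$ and $\tr(W_n^{-1}R)=1$. Apply Lemma~\ref{lem:split} on $\R^n$ with
\[
pb=\sum_jb_j\delta_{s_j}\in\mathsf L_\Gamma,\qquad rb=R^{1/2}b,\qquad zb=\Delta_nb^\top X_n .
\]
The field $A_0(s)=T_1\delta_s$ is defined on all of $M$, is $\sigma(X)$-measurable and has $C_{A_0}\le\Gamma$. The vector $h$ with entries $\Delta_nX(s_j)-A_0(s_j)$ has $\E hh^\top\le R$.

Compare the parameters $(0,A_0)$ and $(\Delta_n,0)$. Given $X$, the vector $Y_n$ is Gaussian with covariance $W_n$ under both, and the means differ by $h$. The divergence between the laws of the data is at most $\frac12\E h^\top W_n^{-1}h\le\frac12$. By (C3), their total variation distance is at most $\frac12$. The events $\{|\tilde\beta|<\Delta_n/2\}$ and $\{|\tilde\beta-\Delta_n|<\Delta_n/2\}$ are disjoint, so the two error probabilities sum to at least $\frac12$.

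\emph{Step 4 (part (iii): the criterion).} If \eqref{eq:criterion} fails, Lemma~\ref{lem:dual} shows that $X$ is absorbed. Suppose it holds, and fix $\Delta>0$. Choose a Bessel family with $\sum_i(\Delta^2C_X-\Gamma)(\phi_i)>3$. For large $n$, Lemma~\ref{lem:average} gives design contrasts with $W_n$-Gram matrix at most $2I$ for which this sum still exceeds $3$. By \eqref{eq:variational}, the trace in \eqref{eq:Delta} evaluated at $\Delta$ exceeds $1$. Hence $\Delta_n<\Delta$ for large $n$, and $\Delta_n\to0$.

By \eqref{eq:balance}, the families $\phi_i/(\Delta_n\sqrt T)$ from Step~1 are Bessel and have total $\Gamma$-value at most $1$. By \eqref{eq:den}, their sums of squares $|x|^2/(\Delta_n^2T)$ tend to infinity in probability. By Theorem~\ref{thm:main}, $X$ is not absorbed.

\emph{Step 5 (part (iii): consistency).} We have $T\ge\Delta_n^{-2}\to\infty$ and $\E vv^\top\le CI$. Also
\[
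\E|a|^2\le\epsilon T+K\Delta_n^2T+\cI(C_A-\epsilon C_X-K\Gamma).
\]
Since $\epsilon$ is arbitrary, $\E|a|^2=o(T)$. Consistency follows from \eqref{eq:basic} and \eqref{eq:den}.

\emph{Step 6 (Corollary~\ref{cor:vanishing}).} If $\cI(C_X)<\infty$, Lemma~\ref{lem:dual} with $K=0$ shows that $X$ is a random element of $\CM_\Sigma$. Condition on $(X,A)$ and apply (C1) to get (i). Part (ii) is Theorem~\ref{thm:minimax}(iii) with $\Gamma=0$ and with $\Sigma'$ in place of $\Sigma$. \qed

\subsection{Proof of Corollary~\ref{cor:stationary}}\label{app:stationary}

\emph{Idea.} We compute energies in the frequency domain and split $U$ using the covariate on all of $\R^d$.

\emph{Step 1 (energies).} We may take $N>d$. Apply Lemma~\ref{lem:fourier}(a) with $g=\br\omega^{-N}$ and $\psi=1$ on $M$. It gives $|\hat\phi(\omega)|^2\le C\br\omega^N\Sigma(\phi)$ for contrasts on $M$. Thus $\Lambda_M\le C\br\omega^N$, and $\Lambda_M=\sum_j|\hat\psi_j|^2$ by Parseval's identity. Every Bessel family has $\sum_i|\hat\phi_i|^2\le\Lambda_M$. By monotone convergence, for every spectral density $f$,
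\begin{equation}\label{eq:integral}
\cI(C_f)=\int f\Lambda_M .
\end{equation}

\emph{Step 2 (part (ii)).} Let $A$ be the conditional expectation of $U$ given $X$ on $\R^d$, and let $V=U-A$. Then $V$ is Gaussian and independent of $(X,A)$. The spectral densities are $f_A=|\alpha|^2f_X\le f_U$ and $f_V=f_U-f_A$. For each $\epsilon>0$ there is $\rho$ with $f_A-\epsilon f_X\le f_U\ind\{|\omega|\le\rho\}$. By Step~1, $A$ is vanishing. Since $C_V\le\Sigma$, Theorem~\ref{thm:minimax}(iii) with $\Gamma=0$ gives (ii).

\emph{Step 3 (part (i)).} Now $\cI(C_A)\le\cI(C_A-C_X)+\cI(C_X)<\infty$. So $C_A$ is represented on $\mathsf L_\Sigma$ by a trace-class operator $D$ with $0\le D\le I$, and $C_V$ is represented by $I-D$.

Identify $\mathsf L_\Sigma$ with the closure of the functions $\hat\phi$ in $L^2(f_U)$. By the lower bound on $f_U$, convergence in this space implies convergence as tempered distributions. Each element is therefore the Fourier transform of a distribution supported in $\overline M$, and is real-analytic by (C5).

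Suppose $Du=u$ with $u\ne0$. Then $\int|u|^2f_V=0$. The zero set of $u$ is null, so $f_V=0$ almost everywhere and $D=I$. This is impossible, because $M$ is infinite and hence $\mathsf L_\Sigma$ is infinite-dimensional. As $D$ is compact, $\|D\|<1$ and $C_V\asymp\Sigma$. The energy of $C_X$ relative to $C_V$ is thus finite, and Corollary~\ref{cor:vanishing}(i) applies.

\emph{Step 4 (part (iii)).} Lemma~\ref{lem:fourier}(a) with $g=f_U$ gives $\Lambda_M\le C/f_U$. For the converse, take a non-zero $\chi\ge0$ in $C_c^\infty$ with support in the interior of $M$. The function $\omega\mapsto\int\chi\cas_\omega^2$ is continuous and positive and tends to $\int\chi$ at infinity, so it is bounded below. By Lemma~\ref{lem:fourier}(b),
\[
c\le\Big(\int\chi\cas_\omega^2\Big)^2\le\|\cas_\omega\|_{\CM_\Sigma}^2\,\Sigma(\chi\cas_\omega)\le C\Lambda_M(\omega)f_U(\omega).
\]
This proves (iii). \qed

\subsection{A consistency lemma for the block estimator}\label{app:block}

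\begin{lemma}\label{lem:block}
At each stage $n$ consider finitely many blocks $y_k=\beta x_k+a_k+v_k\in\R^6$ and numbers $g_k>0$, all possibly depending on $n$. Let $(v_k)_k$ be independent of $(x_k,a_k)_k$. Put $w_k=v_k/\sqrt{g_k}$ and $f_k=\E|x_k|^2<\infty$. Suppose the following, with $L$ and $\varpi$ not depending on $n$.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em,itemsep=1pt]
\item Each $w_k$ has the law of $-w_k$, and $\Prob(|w_k|\le L)\ge\frac12$. The probability that $w_k$ lies within distance $t$ of any given affine line is at most $Lt^5$.
\item The $w_k$ are independent, or they are jointly Gaussian with covariance at most $LI$.
\item Each coordinate $\xi$ of each $x_k$ has $\Prob(\xi^2<\eta^2\E\xi^2)\le\varpi(\eta)$, where $\varpi(0+)=0$. Moreover $T=\sum_k\min(1,f_k/g_k)\to\infty$.
\item For each $\epsilon>0$, the sum $\sum_k(\E|a_k|^2-\epsilon f_k)_+/g_k$ is bounded in $n$.
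\end{enumerate}
Then the root of \eqref{eq:score} tends to $\beta$ in probability.
\end{lemma}

\begin{proof}
In Steps~1--3 we condition on all $x_k$ and $a_k$ and discard blocks with $x_k=0$. Put
\[
d_k^2=|x_k|^2+g_k,\qquad\mathsf M=\sum_k\frac{|x_k|^2}{d_k^2},\qquad\mathsf B=\sum_k\min\Big(1,\frac{|x_k||a_k|}{d_k^2}\Big).
\]

\emph{Step 1 (bounds on the score).} Both $S(x,y)$ and $e^\top y$ are smooth and $1$-Lipschitz in $y$, and $S\ge|x|$. Differentiation gives
\begin{equation}\label{eq:psi}
|\Psi|\le2|x|/S\le2,\qquad|\nabla_y\Psi|\le4|x|/S^2 .
\end{equation}
For fixed $u\in\R^6$, $S(x_k,v_k+u)$ is at least the distance from $v_k$ to the line $-u+\R x_k$. By (B1), $\E S(x_k,v_k+u)^{-4}\le(1+4L)g_k^{-2}$. Together with $S\ge|x_k|$ and Jensen's inequality, this gives
\begin{equation}\label{eq:inverse}
\E S(x_k,v_k+u)^{-4}\le Cd_k^{-4},\qquad\E S(x_k,v_k+u)^{-2}\le Cd_k^{-2}.
\end{equation}

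\emph{Step 2 (mean and variance without confounding).} Fix $0<\delta\le1$ and let $\Psi_k=\Psi(x_k,v_k+\delta x_k)$. Write $S=S(x_k,v_k)$ and $p=v_k^\top x_k/|x_k|$. The reflection $v_k\mapsto-v_k$ preserves $S$ and reverses $p$, so
\[
\E\Psi_k=\frac12\E\int_{p-\delta|x_k|}^{p+\delta|x_k|}\frac{|x_k|\,dt}{S^2+t^2}\ge\delta\,\E\frac{|x_k|^2}{3|x_k|^2+2|v_k|^2}\ge c\,\delta\frac{|x_k|^2}{d_k^2}.
\]
The last step uses $\Prob(|w_k|\le L)\ge\frac12$. For independent blocks, \eqref{eq:psi} and \eqref{eq:inverse} give $\Var\sum_k\Psi_k\le\sum_k\E\Psi_k^2\le C\mathsf M$. For Gaussian blocks, (C4) gives
\[
\Var\sum_k\Psi_k\le L\sum_kg_k\E|\nabla_y\Psi_k|^2\le C\sum_kg_k|x_k|^2d_k^{-4}\le C\mathsf M .
\]

\emph{Step 3 (adding the confounder).} Let $\Psi_k'=\Psi(x_k,v_k+a_k+\delta x_k)$. Integrate the gradient along the segment in direction $a_k$, and also use $|\Psi|\le2$. By \eqref{eq:psi} and \eqref{eq:inverse}, $\E\sum_k|\Psi_k'-\Psi_k|\le C\mathsf B$.

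If $\check\beta\le\beta-\delta$, then $\sum_k\Psi_k'\le0$. In that case $|\sum_k(\Psi_k-\E\Psi_k)|$ or $\sum_k|\Psi_k'-\Psi_k|$ is at least $c\delta\mathsf M/2$. The case $\check\beta\ge\beta+\delta$ is symmetric, since $\Psi$ is odd in $y$. The Chebyshev and Markov inequalities give
\begin{equation}\label{eq:conditional}
\Prob\big(|\check\beta-\beta|\ge\delta\,\big|\,(x_k,a_k)_k\big)\le C\delta^{-2}(1+\mathsf B)/\mathsf M .
\end{equation}

\emph{Step 4 (the size of $\mathsf M$).} We now remove the conditioning. Let $t_k=\min(1,f_k/g_k)$, $0<\eta\le1$ and $G_k=\{|x_k|^2\ge\eta^2f_k/6\}$. Applying (B3) to the coordinate with the largest second moment gives $\Prob(G_k^c)\le\varpi(\eta)$. On $G_k$ we have $|x_k|^2/d_k^2\ge\eta^2t_k/12$. By \eqref{eq:count},
\[
\Prob(\mathsf M<\eta^2T/24)\le2\varpi(\eta).
\]

\emph{Step 5 (the size of $\mathsf B$).} Let $r_k$ be the summands in (B4), so that $\E|a_k|^2\le\epsilon f_k+r_kg_k$. If $f_k\le g_k$, the $k$th term of $\mathsf B$ has mean at most
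\[
\E|x_k||a_k|/g_k\le\sqrt\epsilon\,t_k+\sqrt{t_kr_k}.
\]
If $f_k>g_k$, then $t_k=1$ and the mean is at most
\[
\varpi(\eta)+\E\big[\ind_{G_k}|a_k|/d_k\big]\le\varpi(\eta)+\sqrt{6\epsilon}/\eta+\sqrt{r_k}.
\]
Hence $\E\mathsf B\le(\varpi(\eta)+\sqrt{6\epsilon}/\eta)T+(T\sum_kr_k)^{1/2}$. Let $n\to\infty$, then $\epsilon\to0$, then $\eta\to0$. This shows $\E\mathsf B=o(T)$. By Step~4, $(1+\mathsf B)/\mathsf M\to0$ in probability, and \eqref{eq:conditional} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:adaptive}}\label{app:adaptive}

\emph{Idea.} We check (B1)--(B4). The tapered coefficients capture the interior energy, and the logarithmic cutoff makes discretization errors negligible.

\emph{Step 1 (the coefficients carry infinite energy).} Let $\xi_k=g(k)^{-1/2}\int_M\chi\cas_kX\,ds$. We claim that $\sum_{k\in\Z^d}\E\xi_k^2=\infty$. Suppose not. Since $g$ is tempered and integrable, $\sum_kg(k)<\infty$, and so $\sum_kg(k)^{1/2}\|\xi_k\|_2<\infty$. The functions $(2\pi)^{-d/2}\cas_k$ form an orthonormal basis of $L^2((-\pi,\pi)^d)$. The field $\chi X$, extended by zero, is mean-square continuous. Therefore, at every point and in $L^2(\Prob)$,
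\[
\chi X=(2\pi)^{-d}\sum_kg(k)^{1/2}\xi_k\cas_k .
\]
Let $M_0$ be the compact set in the hypothesis, and take $\psi\in C_c^\infty(M)$ with $\psi\chi=1$ on $M_0$. For a contrast $\phi$ on $M_0$,
\[
X(\phi)=\sum_k\xi_ku_k(\phi),\qquad u_k(\phi)=(2\pi)^{-d}g(k)^{1/2}\cas_k(\psi\phi).
\]
Lemma~\ref{lem:fourier}(a) gives $\sum_ku_k(\phi)^2\le C\Sigma(\phi)$. For a Bessel family on $M_0$, the vectors $u(\phi_i)\in\ell^2$ thus have Gram matrix at most $CI$. It follows that $\sum_iX(\phi_i)^2\le C\sum_k\xi_k^2$. Taking expectations makes the energy on $M_0$ finite, a contradiction.

\emph{Step 2 (discretization).} The functions $\chi,\dots,\chi^6$ are linearly independent, because $\chi$ takes an interval of values. The coordinates in \eqref{eq:blocks} are contrasts $\phi_{k,m}^{(n)}$ on the design. Let $v_k$ be their values on $V$. Let $a_k$ be their values on $A$ plus the averaged errors $\bar\varepsilon_k$. Put $g_k=g(k)$.

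We may assume $\vartheta\le\frac12$. Then $\E(V(s)-V(t))^2\le C|s-t|^{2\vartheta}$. With $v_k^0=(\int\chi^m\cas_kV)_{m\le6}$, Minkowski's inequality gives
\[
\E|v_k-v_k^0|^2+\E|\bar\varepsilon_k|^2\le C\ell_n^{-2\vartheta}
\]
uniformly in $k$. Since $1/g(k)\le C\br k^N$,
\begin{equation}\label{eq:discrete}
\sum_{|k|\le\log\ell_n}\frac{\E|v_k-v_k^0|^2+\E|\bar\varepsilon_k|^2}{g_k}\le C\ell_n^{-2\vartheta}(1+\log\ell_n)^{N+d}\longrightarrow0 .
\end{equation}

\emph{Step 3 ((B1) and (B2)).} Use Lemma~\ref{lem:fourier}(b), the relation $\Sigma\asymp C_g$ and \eqref{eq:discrete}. For large $n$ the centred Gaussian vector $(w_k)_k$ has covariance at most $LI$, and each block has covariance at least $cI$. The projection of $w_k$ onto any five-dimensional subspace therefore has a uniformly bounded density. This gives (B1) and (B2) after enlarging $L$.

\emph{Step 4 ((B3)).} The small-ball bound holds for all contrasts. For fixed $k$, the first coordinate of $x_k/\sqrt{g_k}$ tends to $\xi_k$ in $L^2$, by dominated convergence. Fatou's lemma and Step~1 give $\liminf T\ge\sum_k\min(1,\E\xi_k^2)=\infty$.

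\emph{Step 5 ((B4)).} By Step~3, the contrasts $\phi_{k,m}^{(n)}/\sqrt{Lg_k}$ form a Bessel family, and so does any subfamily. Keep the blocks for which $\sum_m(C_A-\epsilon C_X)(\phi_{k,m}^{(n)})>0$. Together with \eqref{eq:discrete}, this bounds the sum in (B4) by $L\,\cI(C_A-\epsilon C_X)+o(1)$. Lemma~\ref{lem:block} applies. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\emph{Idea.} For (i), the symmetry of the covariate supplies the symmetry required in (B1). For (ii), we randomize the variances and bound the Fisher information of the mixture.

\emph{Step 1 (part (i)).} Multiply each block by the sign of the first coordinate of $x_k$. This leaves the estimator unchanged, because $\Psi(-x,-y)=\Psi(x,y)$. The signs are independent and uniform, and independent of the new vectors $x_k$ and $a_k$. The new noise blocks are thus symmetric, mutually independent, and independent of $(x_k,a_k)_k$.

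Normalize each block by its first value of $g_j$. The six values in a block are uniformly comparable, so the $w_k$ are tight. Given the sign, their coordinates are independent with uniformly bounded densities. A unit vector along any line has a coordinate of modulus at least $6^{-1/2}$. Once that coordinate of $w_k$ is fixed, being within distance $t$ of the line confines the other five to a set of diameter at most $Ct$. This proves (B1), and (B2) holds by independence.

Condition (B3) follows from the Gaussianity of the $x_j$ and from $\sum_jf_j/g_j=\infty$. Since $\alpha_j\to0$, only finitely many blocks contribute to (B4). Lemma~\ref{lem:block} gives (i).

\emph{Step 2 (part (ii): the reference spectrum).} Replacing $\rho_j$ by $\min(j,\inf_{i\ge j}\rho_i)$, we may assume that $\rho_j$ is non-decreasing and at most $j$. Choose $k_1<k_2<\cdots$ with $\rho_{2^{k_i}}\ge16^i$. For $k\ge0$ and $2^k\le j<2^{k+1}$, put
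\[
u_k=(k+1)^{-2}+\sum_{i\ge1}2^{-i-|k-k_i|},\qquad h_j=jf_j/u_k .
\]
Then $u_k\le2$, $\sum_ku_k<\infty$ and $u_{k+1}\asymp u_k$. It follows that $h_{j+1}\asymp h_j$ and $\sum_jf_j/h_j<\infty$. Also $h_j\le j^{-2}(1+\log_2j)^2$, which is summable.

\emph{Step 3 (the prior has infinite energy).} Select each mode independently with probability $p_j=\frac12\rho_j^{-3/4}$. Set $g_j=h_j/\rho_j$ on selected modes and $g_j=h_j$ on the others. The contributions of the selected modes to $\sum_jf_j/g_j$ are independent and at most $2$. Their means sum to
\[
\frac12\sum_j\rho_j^{1/4}f_j/h_j\ge\frac14\sum_i2^iu_{k_i}=\infty .
\]
Hence $\sum_jf_j/g_j=\infty$ almost surely.

\emph{Step 4 (the mixtures are equivalent).} Under the mixture the modes are independent, and $v_j/\sqrt{h_j}$ has density $q_j=(1-p_j)\varphi_1+p_j\varphi_{\rho_j}$. Here $\varphi_\rho$ is the $N(0,1/\rho)$ density. We have $q_j\ge\varphi_1/2$, and direct integration gives $\int(\varphi_\rho')^2/\varphi_1=\rho^3(2\rho-1)^{-3/2}\le\rho^{3/2}$ for $\rho\ge1$. Therefore
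\[
\int(q_j')^2/q_j\le4\big(1+p_j^2\rho_j^{3/2}\big)=5 .
\]
Given $x_j$, passing from $\beta=0$ to $\beta=1$ shifts this density by $x_j/\sqrt{h_j}$. By (C3), the two laws of $(x_j,y_j)$ have $d_H^2\le f_j/h_j$. These distances are summable, so the mixtures are equivalent by (C2). An estimator consistent on the stated class would be consistent under both mixtures, which is impossible. \qed

\end{document}
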